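\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\title{Fluid stability and polynomial ergodicity\\ of skip-free Markov chains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Fort, Meyn, Moulines and Priouret states that a skip-free Markov chain with a stable fluid limit model converges to equilibrium at polynomial rates, and that its Poisson equation has solutions of polynomial growth.

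This paper gives a short proof of that theorem, for the full range of exponents and under a slightly weaker moment assumption. Fluid stability implies that, in a suitable optimal stopping problem, it is never optimal to stop far from the origin. The value function is therefore a one-step Lyapunov function. The rates and the bounds for the Poisson equation then come from one telescoping inequality for signed measures of mass zero. No estimate of return times and no ergodic theorem is needed.
\end{abstract}

Fluid limits were introduced into stability theory by \citet{MM79}. They became a standard tool for queueing networks with the work of \citet{Dai95} and \citet{Sto95} on positive recurrence, and of \citet{DM95} on moments and rates of convergence. \citet{FMMP}, hereafter FMMP, carried the method over to chains on $\R^d$ whose increments are bounded in $L^p$. Their main result, Theorem~1.4, derives a scale of polynomial ergodic theorems from stability of the fluid limit model. It underlies all of their applications to Markov chain Monte Carlo.

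The proof in FMMP has several layers. Uniform integrability estimates turn fluid stability into a contraction at a stopping time. This stopping time is iterated, and the sampled chain is used to bound additive functionals up to the return time to a petite set. These bounds are converted into moments of the return time by a result of \citet{DFMS}. The conclusion is drawn from the theorems of \citet{TT94} and \citet{GM96}, together with an interpolation. Drift criteria at state-dependent or random times were developed further by \citet{CF09}, \citet{YM13} and \citet{ZYL16}, again through return times. A more direct route is available in a special case: \citet{GaM10} build a one-step Lyapunov function from a finite-horizon cost. They treat lattice chains whose norm has bounded increments and whose linearly scaled paths vanish almost surely after a fixed time.

The purpose of this paper is to give a short and self-contained proof of the general theorem. Its main ingredient is the equation
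\begin{equation}\label{eq:bellman}
V=\min\{W,\ cf+PV\},
\end{equation}
where $P$ is the transition kernel, $W(x)=|x|^p$ is the cost of stopping and $cf$ is the cost of one more step. A single stopping time that does better than stopping at once shows that $V(x)<W(x)$. At such a point, \eqref{eq:bellman} reads $PV(x)=V(x)-cf(x)$, which is a drift condition. The stopping time thus never has to be iterated.

Several ideas are borrowed. The splitting of paths in Lemma~\ref{lem:path}, and the stopping time and compactness argument in Lemma~\ref{lem:stop}, come from FMMP (Lemma~4.5 and Propositions~4.8 and~4.9). Equation \eqref{eq:bellman} and its solution by iteration are classical, and a different optimal stopping problem was used to construct supermartingales for stability by \citet{CP11}. That a polynomial drift condition gives polynomial rates is due to \citet{JR02}, as is the use of concave powers of the Lyapunov function. We reprove this step with weighted norms of measures of mass zero and interpolation, following the method of \citet{CM23}, which builds on \citet{HM11}.

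The paper is organized as follows. Section~\ref{sec:results} states the theorem and the two propositions from which it follows. Section~\ref{sec:conclusions} compares the argument with the original one. The proofs are in Section~\ref{sec:proofs}. The Appendix, which the proofs do not use, discusses the normalization of the fundamental kernel.

\section{Assumptions and statement of the results}\label{sec:results}

\subsection{Fluid limits: notation and assumptions}

Let $\{\Phi_k\}_{k\ge0}$ be a Markov chain on $\X=\R^d$ with transition kernel $P$ and integrable increments. Set
\[
\Delta(x)\eqdef\E_x[\Phi_1]-x,\qquad \epsilon_k\eqdef\Phi_k-\Phi_{k-1}-\Delta(\Phi_{k-1}),
\]
so that $\{\epsilon_k\}$ is a sequence of martingale increments. We make two assumptions.
\begin{itemize}
\item[A1.] For some $p>1$, $\sup_x\E_x[|\epsilon_1|^p]<\infty$.
\item[A2.] For some $\beta\in[0,1\wedge(p-1))$, $N\eqdef\sup_x(1+|x|^\beta)|\Delta(x)|<\infty$.
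\end{itemize}
Assumption A2 is B2 of FMMP. Assumption A1 is weaker than their B1, which asks for uniform integrability of $|\epsilon_1|^p$. Throughout,
\[
\gamma\eqdef1+\beta\in[1,2\wedge p),\qquad w(x)\eqdef1+|x|,\qquad f\eqdef w^{p-\gamma}.
\]

Let $\mathsf D$ be the space of c\`adl\`ag paths from $\R_+$ to $\X$, with the Skorokhod topology. Write $\Q_{r;x}$ for the law on $\mathsf D$ of
\[
\eta_r(t)\eqdef r^{-1}\Phi_{\lfloor tr^\gamma\rfloor}\qquad\text{when }\Phi_0=rx .
\]

\begin{defi}[Fluid limit, stability]\label{def:stable}
A \emph{$\beta$-fluid limit} from $x$ is a weak limit of a sequence $\Q_{r_j;x_j}$ with $r_j\to\infty$ and $x_j\to x$. The $\beta$-fluid limit model is \emph{stable} if there are $T>0$ and $\rho\in(0,1)$ such that every $\beta$-fluid limit from a unit vector gives probability one to $\{\eta:\inf_{[0,T]}|\eta|\le\rho\}$.
\end{defi}

\subsection{Stability of fluid limits and ergodicity}

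Our terminology for Markov chains is that of \citet{MT93}. In particular, a set $C$ is \emph{small} if
\begin{equation}\label{eq:small}
P^m(x,\cdot)\ge\alpha\chi,\qquad x\in C,
\end{equation}
for some $m\ge1$, $\alpha>0$ and probability measure $\chi$. For a function $F\ge1$, the space $L_\infty^F$ consists of the measurable $g$ with finite norm $\sup|g|/F$. For a finite signed measure $\mu$ and $s\ge0$, put
\[
\|\mu\|_s\eqdef|\mu|(w^s)=\sup_{|g|\le w^s}|\mu(g)| .
\]
Thus $\|\cdot\|_0$ is the total variation norm. Finally, let $f^{(q)}(x)\eqdef1+|x|^{p-q\gamma}$. The $f^{(q)}$-total variation norm is equivalent to $\|\cdot\|_{p-q\gamma}$.

\begin{theo}[FMMP, Theorem 1.4]\label{theo:main}
Consider a phi-irreducible aperiodic chain for which compact sets are petite. Assume \textup{A1}, \textup{A2} and stability of the $\beta$-fluid limit model. Then the chain is positive Harris recurrent, and its invariant probability $\pi$ satisfies $\pi(f^{(1)})<\infty$. Moreover, for every real $q\in[1,p/\gamma]$:
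\begin{itemize}
\item[\textup{(i)}] for all $x\in\X$, $\lim_{n\to\infty} n^{q-1}\|P^n(x,\cdot)-\pi\|_{p-q\gamma}=0$;
\item[\textup{(ii)}] there is a kernel $Z$, bounded from $L_\infty^{f^{(q)}}$ to $L_\infty^{f^{(q-1)}}$, that solves the Poisson equation:
\[
Zg-PZg=g-\pi(g),\qquad g\in L_\infty^{f^{(q)}}.
\]
If $\pi(f^{(q-1)})<\infty$, which always holds for $q\ge2$, then $Z$ can be normalized so that $(\Id-P+\Pi)Zg=g$, where $\Pi g\equiv\pi(g)$.
\end{itemize}
\end{theo}

Part (i) is $(f^{(q)},r^{(q)})$-ergodicity with $r^{(q)}(n)=n^{q-1}$. Part (ii) is the boundedness of the fundamental kernel. FMMP denote this kernel by $(\Id-P+\Pi)^{-1}$, and obtain the assertion from the bound of \citet{GM96} on solutions of the Poisson equation. We have spelled out its meaning because, for $q<2$, the solutions need not be $\pi$-integrable, so that $\Pi$ cannot be applied to them (Example~\ref{ex}). In all cases $Zg$ is unique up to an additive constant (Lemma~\ref{lem:unique}).

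\subsection{The two steps of the proof}

We write $u\lesssim v$ if $u/v$ is bounded by a constant that depends only on the chain and on the exponents involved, and $u\asymp v$ if also $v\lesssim u$. The first step does not use irreducibility.

\begin{prop}\label{prop:drift}
Assume \textup{A1}, \textup{A2} and stability of the $\beta$-fluid limit model. Then there are a measurable function $V$ and a constant $b>0$ such that
\begin{equation}\label{eq:drift}
V\asymp w^p,\qquad PV\le V-f+b .
\end{equation}
\end{prop}

The second step does not use fluid limits.

\begin{prop}\label{prop:decay}
Assume \eqref{eq:drift} and that compact sets are small. Then, for finite signed measures $\mu$ with $\mu(\X)=0$,
\begin{align}
\sup_{n\ge0}\|\mu P^n\|_s+\sum_{n\ge0}\|\mu P^n\|_{s-\gamma}&\lesssim\|\mu\|_s, &&\gamma\le s\le p,\label{eq:sum}\\
\|\mu P^n\|_t&\lesssim(n+1)^{-(s-t)/\gamma}\|\mu\|_s, &&0\le t\le s\le p-\gamma.\label{eq:rate}
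\end{align}
\end{prop}

Besides elementary probability, the proofs use three textbook facts.
\begin{itemize}
\item[F1.] For $p>1$ and martingale increments $\epsilon_k$ in $\R^d$,
\[
\E\Big[\max_{k\le n}|\epsilon_1+\dots+\epsilon_k|^p\Big]\le c_{p,d}\,\E\Big[\Big(\sum_{k\le n}|\epsilon_k|^2\Big)^{p/2}\Big]
\]
[\citet{Bur73}, applied to each coordinate].
\item[F2.] A sequence of c\`adl\`ag processes $\xi_j$ with uniformly bounded initial values has a subsequence that converges in law on $\mathsf D$ if, for all $S,a>0$,
\[
\lim_{h\downarrow0}\limsup_{j\to\infty}\PP\Big(\sup_{0\le t\le u\le S,\ u-t\le h}|\xi_j(u)-\xi_j(t)|>a\Big)=0
\]
[\citet{JS03}, Proposition VI.3.26].
\item[F3.] Every petite set of a phi-irreducible aperiodic chain is small [\citet{MT93}, Theorem 5.5.7].
\end{itemize}

\section{Conclusions}\label{sec:conclusions}

Three changes shorten the original proof.
\begin{itemize}
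\item[(i)] Since $\gamma<2\wedge p$, the rescaled noise tends to zero in $L^p$. One pathwise inequality then gives both tightness and all the moment bounds. The uniform integrability estimates (Lemma~4.6 and Proposition~4.7 of FMMP) are not needed, which is why A1 suffices.
\item[(ii)] Equation \eqref{eq:bellman} replaces the state-dependent drift theory in Section~4.1 of FMMP. It produces a Lyapunov function of exact order $w^p$.
\item[(iii)] Inequality \eqref{eq:sum} replaces the theorems of \citet{TT94}, \citet{DFMS} and \citet{GM96}. It constructs $\pi$ and $Z$ as convergent series, and it gives the rates by the semigroup property.
\end{itemize}
The dependence on the initial state comes for free: \eqref{eq:rate}, with $\mu=\delta_x-\pi$, gives
\[
\|P^n(x,\cdot)-\pi\|_{p-q\gamma}\lesssim(n+1)^{1-q}\,w^{p-\gamma}(x),\qquad 1\le q\le p/\gamma .
\]

\section{Proofs of the main results}\label{sec:proofs}

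\subsection{Proof of Proposition \ref{prop:drift}}

Two lemmas come first. Set $M_n\eqdef\max_{k\le n}|\epsilon_1+\dots+\epsilon_k|$ and $L\eqdef2N+2$.

\begin{lem}\label{lem:path}
Under \textup{A1} and \textup{A2}, $\sup_x\E_x[M_n^p]=o(n^{p/\gamma})$ and
\begin{equation}\label{eq:path}
|\Phi_l-\Phi_k|\le L(l-k)^{1/\gamma}+4M_n,\qquad0\le k\le l\le n .
\end{equation}
\end{lem}

\begin{proof}
We have $(\sum_{k\le n}|\epsilon_k|^2)^{p/2}\le n^{0\vee(p/2-1)}\sum_{k\le n}|\epsilon_k|^p$. Hence F1 and A1 give $\E_x[M_n^p]\lesssim n^{1\vee(p/2)}$, and $1\vee(p/2)<p/\gamma$.

For \eqref{eq:path}, let $k<l$ and $\kappa\eqdef(l-k)^{1/\gamma}\ge1$. On any subinterval of $[k,l]$, the increment of the chain is a sum of noise terms, of norm at most $2M_n$, plus a sum of drifts $\Delta(\Phi_m)$. The drifts at all times $m\in[k,l)$ with $|\Phi_m|>\kappa$ have total norm at most $N\kappa^{-\beta}(l-k)=N\kappa$. This proves \eqref{eq:path} if $|\Phi_m|>\kappa$ throughout $[k,l]$.

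Otherwise, let $i$ and $j$ be the first and last times in $[k,l]$ at which $|\Phi_m|\le\kappa$. Then $|\Phi_j-\Phi_i|\le2\kappa$. On $[k,i]$ and $[j,l]$ the only drift not yet counted is $\Delta(\Phi_j)$, and its norm is at most $N\le N\kappa$. The total is at most $4M_n+2N\kappa+2\kappa$.
\end{proof}

Let $T$ and $\rho$ be as in Definition~\ref{def:stable}, and fix $\lambda\in(\rho,1)$. For an initial state $x$ with $r\eqdef|x|\ge1$, define
\[
n_r\eqdef\lceil(T+1)r^\gamma\rceil,\qquad\tau\eqdef n_r\wedge\inf\{k\ge0:|\Phi_k|<\lambda r\}.
\]

\begin{lem}\label{lem:stop}
Under the assumptions of Proposition~\ref{prop:drift}, as $r=|x|\to\infty$,
\[
\E_x[|\Phi_\tau|^p]\le(\lambda^p+o(1))r^p,\qquad\E_x\Big[\sum_{k<\tau}f(\Phi_k)\Big]=O(r^p).
\]
\end{lem}

\begin{proof}
Let $B\eqdef\{|\Phi_k|\ge\lambda r\text{ for all }k\le n_r\}$. We first show that $\PP_x(B)\to0$. If not, there is a sequence $x_j$ with $r_j=|x_j|\to\infty$ and $\inf_j\PP_{x_j}(B)>0$. By \eqref{eq:path}, for $0\le t\le u\le S$,
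\[
|\eta_r(u)-\eta_r(t)|\le L(u-t+r^{-\gamma})^{1/\gamma}+4r^{-1}M_{\lceil Sr^\gamma\rceil}.
\]
The last term tends to zero in $L^p$, uniformly in the initial state. By F2, along a subsequence, $x_j/r_j$ converges to a unit vector and $\Q_{r_j;x_j/r_j}$ converges to a fluid limit $\Q$ from that vector. The set
\[
\mathsf F\eqdef\{\eta\in\mathsf D:|\eta(t)|\ge\lambda\text{ for all }t<T+1\}
\]
is closed, because Skorokhod convergence implies convergence at a dense set of times and paths are right-continuous. Since $B\subset\{\eta_r\in\mathsf F\}$, the portmanteau theorem gives $\Q(\mathsf F)>0$. This contradicts stability.

Next, \eqref{eq:path} gives $\max_{k\le n_r}|\Phi_k|\le Ar+4M_{n_r}$, with $A\eqdef1+L(T+2)^{1/\gamma}$. Therefore
\[
|\Phi_\tau|\le\lambda r+Ar\one_B+4M_{n_r},\qquad
\sum_{k<\tau}f(\Phi_k)\le n_r(1+Ar+4M_{n_r})^{p-\gamma}.
\]
Both $r\one_B$ and $M_{n_r}$ have $L^p$-norm $o(r)$, and $n_r=O(r^\gamma)$. The two claims follow from the inequalities of Minkowski and Jensen.
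\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Let $W(x)\eqdef|x|^p$. By Lemma~\ref{lem:stop}, there are $c>0$ and $R\ge1$ such that
\begin{equation}\label{eq:wait}
\E_x\Big[W(\Phi_\tau)+c\sum_{k<\tau}f(\Phi_k)\Big]<W(x),\qquad|x|\ge R .
\end{equation}
By convexity of $W$ and A2,
\[
PW(x)\ge|x+\Delta(x)|^p\ge W(x)-p|x|^{p-1}|\Delta(x)|\ge W(x)-pNf(x).
\]
Choose $c'\in(0,1]$ with $c'pN\le c$, and define
\[
V_0\eqdef c'W,\qquad V_{n+1}\eqdef\min\{W,\ cf+PV_n\}.
\]
The lower bound on $PW$ shows that $V_0\le V_1$, so the sequence increases. By monotone convergence its limit $V$ solves \eqref{eq:bellman}, and $c'W\le V\le W$.

Since $V\le cf+PV$, the integrable process $V(\Phi_n)+c\sum_{k<n}f(\Phi_k)$ is a submartingale. Stop it at the bounded time $\tau$, and use $V\le W$ and \eqref{eq:wait}. This gives $V(x)<W(x)$ for $|x|\ge R$. At these points, therefore, \eqref{eq:bellman} reads $PV=V-cf$. On $\{|x|<R\}$, the function $PV+cf\le PW+cf$ is bounded by A1 and A2. Hence $1+V/c$ satisfies \eqref{eq:drift}.
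\end{proof}

\subsection{Proof of Proposition \ref{prop:decay}}

\begin{proof}[Proof of \eqref{eq:sum}]
Fix $s\in[\gamma,p]$ and let $\theta\eqdef s/p$. For $K\ge1$, put
\[
U\eqdef\theta^{-1}K(1+V/K)^\theta\asymp w^s,\qquad G\eqdef(1+V/K)^{\theta-1}f\asymp w^{s-\gamma}.
\]
The function $U$ is a concave function of $V$, with slope $(1+V/K)^{\theta-1}\in(0,1]$. So \eqref{eq:drift} gives
\begin{equation}\label{eq:U}
PU\le U+(1+V/K)^{\theta-1}(PV-V)\le U-G+b .
\end{equation}
We can fix $K$ so that $G\ge4b$ outside a compact set $C$. For $s>\gamma$, any $K$ will do. For $s=\gamma$, we have $\theta<1$ and $f=w^{p(1-\theta)}$. If $V\le c_0w^p$, then $G\ge(w^{-p}+c_0/K)^{\theta-1}$, and it suffices to take $K$ large.

Let $m,\alpha,\chi$ satisfy \eqref{eq:small} for this set $C$. Let $\mu(\X)=0$ and $\|\mu\|_s<\infty$, and put $a\eqdef\mu^+(C)\wedge\mu^-(C)$. Both $\mu^+P^m$ and $\mu^-P^m$ dominate $\alpha a\chi$, so $\|\mu P^m\|_0\le\|\mu\|_0-2\alpha a$. Since $\mu^+$ and $\mu^-$ have equal mass,
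\[
\|\mu\|_0\le2a+2|\mu|(C^c)\le\frac{\|\mu\|_0-\|\mu P^m\|_0}{\alpha}+\frac{|\mu|(G)}{2b}.
\]
Integrate \eqref{eq:U} against $|\mu|$, and use $|\mu P|\le|\mu|P$ and the last bound:
\begin{equation}\label{eq:telescope}
|\mu P|(U)+\tfrac12|\mu|(G)\le|\mu|(U)+\frac b\alpha\big(\|\mu\|_0-\|\mu P^m\|_0\big).
\end{equation}
Apply \eqref{eq:telescope} to $\mu P^k$ and sum over $k<n$. The terms in $U$ and in $\|\cdot\|_0$ telescope, which leaves
\[
|\mu P^n|(U)+\frac12\sum_{k<n}|\mu P^k|(G)\le|\mu|(U)+\frac{bm}\alpha\|\mu\|_0\lesssim\|\mu\|_s .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
Put $\nu_x\eqdef\delta_x-\delta_0$, so that $\|\nu_x\|_s\le2w^s(x)$. If $\mu(\X)=0$, then $\mu P^n=\int\mu(dx)\,\nu_xP^n$. Hence, for any constant $a$,
\begin{equation}\label{eq:dirac}
\|\nu_xP^n\|_t\le a\,w^s(x)\ \text{ for all }x\quad\Longrightarrow\quad\|\mu P^n\|_t\le a\|\mu\|_s .
\end{equation}
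Let $0\le t\le p-\gamma$. H\"older's inequality and \eqref{eq:sum} with $s=p$ give
\begin{equation}\label{eq:first}
\|\nu_xP^n\|_t\le\|\nu_xP^n\|_0^{1-t/p}\,\|\nu_xP^n\|_p^{t/p}\lesssim w^t(x).
\end{equation}
By \eqref{eq:dirac}, $\|\mu P^n\|_t\lesssim\|\mu\|_t$ for all $n$ and all $\mu$ of mass zero. In particular, $\|\nu_xP^n\|_t\lesssim\|\nu_xP^k\|_t$ for $k\le n$. Summing over $k$ and using \eqref{eq:sum} with $s=t+\gamma$, we get
\begin{equation}\label{eq:second}
(n+1)\|\nu_xP^n\|_t\lesssim\sum_{k\le n}\|\nu_xP^k\|_t\lesssim w^{t+\gamma}(x).
\end{equation}
Take the geometric mean of \eqref{eq:first} and \eqref{eq:second}, with weights $1-\theta$ and $\theta$, and use \eqref{eq:dirac} again:
\begin{equation}\label{eq:theta}
\|\mu P^n\|_t\lesssim(n+1)^{-\theta}\|\mu\|_{t+\theta\gamma},\qquad0\le t\le p-\gamma,\quad0\le\theta\le1 .
\end{equation}
Given $t\le s\le p-\gamma$, choose an integer $j\ge1$ with $\theta\eqdef(s-t)/(j\gamma)\le1$. Write $P^n$ as a product of $j$ powers of $P$, each of order at least $\lfloor n/j\rfloor$. Applying \eqref{eq:theta} to each factor gives \eqref{eq:rate}.
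\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

By Proposition~\ref{prop:drift} and F3, Proposition~\ref{prop:decay} applies.

\medskip\noindent\emph{The invariant probability.}
Use \eqref{eq:sum} with $s=p$ and $\mu=\delta_0P-\delta_0$. It shows that $\delta_0P^n$ is a Cauchy sequence for $\|\cdot\|_{p-\gamma}$. The limit $\pi$ is an invariant probability with $\|\pi\|_{p-\gamma}<\infty$. The same inequality with $\mu=\nu_x$ then gives
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\|P^n(x,\cdot)-\pi\|_{p-\gamma}=0,\qquad x\in\X .
\end{equation}
Let $A$ have positive mass for an irreducibility measure. By invariance, $\pi(A)>0$. The function $h(x)\eqdef\PP_x(\Phi_n\in A\text{ infinitely often})$ satisfies $h=P^nh$. By \eqref{eq:conv} it is constant, and $h\ge\lim_nP^n(x,A)>0$. L\'evy's zero--one law gives $h=1$, so the chain is positive Harris recurrent.

\medskip\noindent\emph{Proof of} (i).
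Let $k\eqdef\lfloor n/2\rfloor$. Apply \eqref{eq:rate} to $\mu=P^k(x,\cdot)-\pi$ over $n-k$ steps. By \eqref{eq:conv},
\[
\|P^n(x,\cdot)-\pi\|_{p-q\gamma}\lesssim(n-k+1)^{1-q}\,\|P^k(x,\cdot)-\pi\|_{p-\gamma}=o(n^{1-q}).
\]

\medskip\noindent\emph{Proof of} (ii).
Let $s\eqdef p-(q-1)\gamma\in[\gamma,p]$, so that $f^{(q)}\asymp w^{s-\gamma}$ and $f^{(q-1)}\asymp w^s$. Define
\[
Z(x,\cdot)\eqdef\sum_{n\ge0}\nu_xP^n,\qquad\text{that is,}\qquad Zg(x)=\sum_{n\ge0}\{P^ng(x)-P^ng(0)\}.
\]
If $|g|\le w^{s-\gamma}$, then \eqref{eq:sum} gives $\sum_n|P^ng(x)-P^ng(0)|\lesssim w^s(x)$. This is the required bound on $Z$. As $Pw^s<\infty$, it also allows us to apply $P$ term by term. By \eqref{eq:conv},
\[
Zg-PZg=\sum_{n\ge0}(P^ng-P^{n+1}g)=g-\pi(g).
\]
Finally, suppose that $\pi(w^s)<\infty$; this holds for $q\ge2$, since then $s\le p-\gamma$. The operator $\tilde Zg\eqdef Zg+\pi(g)-\pi(Zg)$ is bounded between the same spaces. It solves the Poisson equation and satisfies $\pi(\tilde Zg)=\pi(g)$. Hence $(\Id-P+\Pi)\tilde Zg=g$. \qed

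\appendix
\section*{Appendix: Normalization of the fundamental kernel}
\setcounter{section}{1}
\setcounter{theo}{0}

\begin{lem}\label{lem:unique}
Under the assumptions of Theorem~\ref{theo:main}, every $h\in L_\infty^{w^p}$ with $Ph=h$ is constant. In particular, $\Id-P+\Pi$ is injective on the $\pi$-integrable functions in $L_\infty^{w^p}$.
\end{lem}

\begin{proof}
Let $a\eqdef\limsup_{|x|\to\infty}|h(x)|/|x|^p$. For each $a'>a$ there is a constant $c$ with $|h|\le a'W+c$. Since $h(x)=\E_x[h(\Phi_\tau)]$, Lemma~\ref{lem:stop} gives $a\le\lambda^pa'$. Hence $a=0$. For every $a'>0$ we then have
\[
|h(x)-h(0)|=|\nu_xP^n(h)|\le a'\|\nu_xP^n\|_p+c\|\nu_xP^n\|_0 .
\]
By \eqref{eq:sum}, the first norm is bounded in $n$ and the second tends to zero. Let $n\to\infty$ and then $a'\to0$. For the last claim, $(\Id-P+\Pi)h=0$ implies $\pi(h)=0$ and $Ph=h$.
\end{proof}

\begin{example}\label{ex}
Let $\xi$ be a nonnegative integer-valued random variable with $0<\PP(\xi=0)<1$ and $\E[\xi^p]<\infty$. Consider the chain on $\R$ that moves one unit toward the origin when $|x|\ge1$, and jumps to an independent copy of $\xi$ when $|x|<1$. The assumptions of Theorem~\ref{theo:main} hold with $\beta=0$ and $T=\rho=1/2$, and so does B1 of FMMP. The invariant probability is $\pi(\{k\})=\pi(\{0\})\PP(\xi\ge k)$, $k=0,1,\dots$.

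Let $1\le q<2$ with $q\le p$, and take $g(x)=|x|^{p-q}\one\{|x|\ge1\}$. Any solution $\hat g$ of the Poisson equation satisfies $\hat g(k)-\hat g(k-1)=g(k)-\pi(g)$ for $k\ge1$, so it grows like $k^{p-q+1}$. It is therefore $\pi$-integrable only if $\E[\xi^{p-q+2}]<\infty$. This can fail, since $p-q+2>p$. The integrability proviso in Theorem~\ref{theo:main}(ii) thus cannot be dropped.
\end{example}

\end{document}
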